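\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\rms}{rms}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vR}{\mathbf{R}}
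\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\Femp}{\hat{\mathcal{F}}}

\title{The Exponential Welfare Law in Logit Matching Markets:\\ Range of Validity and Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ashlagi, Braverman and Zhao showed that in a logit matching market whose scores are bounded above and below, values and rescaled ranks are approximately exponentially distributed in every stable matching. They expected a spectral gap of the market's mutual matrix to be enough. We settle this question and find the optimal rate of convergence.

Let $K$ be the product of the largest scores on the two sides, and let $\gamma$ be the spectral gap. If $\gamma\ge n^{-c/K}$, the worst-case Kolmogorov--Smirnov error is of order
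\[
\min\Big\{1,\ \frac{K}{\log n}+\frac{K^2}{\log^2 n}\min\{K^2,1/\gamma\}\Big\}.
\]
If $K\ge C$ and $\gamma\le n^{-C/K}$, it is of order one. Here $c$ and $C$ are absolute constants. Thus a constant gap guarantees the exponential law exactly when $K=o(\log n)$, and for bounded $K$ a gap of $n^{-o(1)}$ suffices. No lower bound on the scores is needed.

The law extends to matchings that are stable outside any vanishing fraction of the agents, and to sparse and heavy-tailed markets under a moment condition. We also prove the conjectured law of hyperbola without truncation.
\end{abstract}

\section{Introduction}

This paper asks when, and how accurately, the outcomes in a large random matching market follow an exponential distribution. There are $n$ men and $n$ women. Each agent gives a score to each agent on the other side and draws a preference list from the logit model with these scores. We consider all matchings that are stable in the sense of \citet{GS}.

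\citet{ABZ}, henceforth ABZ, found a simple description of these matchings. Rescale each agent's scores so that the matrix of mutual scores is bistochastic. Then, in every stable matching, the latent values on each side are close in distribution to an exponential law, and so are the rescaled ranks. Their theorem gives no rate, and it assumes \emph{contiguity}: all scores lie between two positive constants. They expected that contiguity could be replaced by a spectral gap of the mutual matrix, which says only that the market does not split into nearly separate parts.

We find that a spectral gap alone is not enough. Suppose that women have uniformly random preferences, and that all men score half of the women $K$ times higher than the other half. The mutual matrix has the largest possible gap, yet the law fails when $K$ is of order $\log n$. Below this scale the expectation of ABZ is correct, and for bounded $K$ the gap may even be polynomially small. We determine the worst-case error up to a constant factor, in terms of the market size, the largest scores and the gap. In contiguous markets the optimal rate is $1/\log n$.

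The main step of the proof uses no connectivity assumption. If one side has small values in a stable matching, then the matching is described, with polynomially small error, by a model in which each man takes the best of a Poisson stream of offers and supply nearly equals demand. The upper and the lower bounds both come from studying this market-clearing condition.

\subsection{Literature}

For uniform preferences, \citet{Wilson} related deferred acceptance to coupon collecting, and \citet{Knuth} wrote the probability of stability as an integral. \citet{P89,P92} used this integral to count stable matchings and to prove the law of hyperbola for the two sides' average ranks. \citet{AKL} and \citet{P19} treat unequal sides, and \citet{Tiers} compute average ranks under bounded public scores.

The closest work is ABZ. We use their model, their use of stable partial matchings, and their idea of conditioning on one side to make the other side's outcomes independent. Section~\ref{sec:flat} plays the role of their eigenspace argument. We know of no later weakening of their hypothesis and no earlier rate in their model.

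\citet{Menzel} and \citet{Peski} characterize match frequencies in large random utility markets with types. Our clearing condition is a relative of the cutoff equations of \citet{AL} and of the Poisson continuum model of \citet{Arnosti}. To derive it in a finite market without types, we remove correlations by conditioning on a small amount of side information. This device comes from work on mean-field approximation \citep{Montanari,JKR,Eldan}.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, and $\circ$ for the entrywise product. Inverses of vectors are entrywise. $\Femp(\vx)$ is the empirical distribution function of the entries of $\vx$, and $F_\lambda(t)=1-e^{-\lambda t}$. Distances between distributions are Kolmogorov--Smirnov distances $\|\cdot\|_\infty$. The matrix $\vJ$ has all entries $1/n$. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change between occurrences.

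\section{Model}

\paragraph{Setup.} We are given positive scores $a_{ij}$ and $b_{ji}$ for men $i\in[n]$ and women $j\in[n]$, with $n\ge2$. The \emph{values} $X_{ij}\sim\Exp(a_{ij})$ and $Y_{ji}\sim\Exp(b_{ji})$ are independent, and agents prefer smaller values. Equivalently, each agent samples a list without replacement in proportion to his or her scores.

For a perfect matching $\mu$, let $\vX(\mu)$ and $\vY(\mu)$ list the values that men and women have for their partners. Let $\vR(\mu)$ and $\vR'(\mu)$ list the corresponding ranks. A pair $(i,j)$ \emph{blocks} $\mu$ if $X_{ij}<X_i(\mu)$ and $Y_{ji}<Y_j(\mu)$. The set of stable matchings, those with no blocking pair, is $\cS$.

\paragraph{The balanced form.} Multiplying one agent's scores by a constant does not change the law of the preferences. Every positive square matrix can be made bistochastic by scaling its rows and columns \citep{Sinkhorn}. So, as in ABZ, we assume that the \emph{mutual matrix} $\vM$, with entries $m_{ij}=a_{ij}b_{ji}/n$, is bistochastic. The \emph{fitness} values are $\phi_i=\sum_ja_{ij}$ and $\psi_j=\sum_ib_{ji}$.

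\paragraph{Regularity parameters.} Our results depend on two numbers.

\begin{definition}
The \emph{peak} of a market is $(\max a_{ij})(\max b_{ji})\ge1$. Its \emph{gap} is $1-\|\vM-\vJ\|_{\mathrm{op}}$. A \emph{$(K,\gamma)$-market} has peak at most $K$ and gap at least $\gamma>0$.
\end{definition}

ABZ assume that all scores lie in $[1/C_0,C_0]$ for a fixed $C_0$. Such a \emph{contiguous} market is a $(C_0^2,C_0^{-2})$-market, because $\vM\ge C_0^{-2}\vJ$ entrywise.

\begin{remark}
ABZ phrase the gap through the eigenvalues of $\vM-\vJ$. We use singular values because eigenvalues depend on how the women are numbered. For two separate uniform markets of equal size, $\vM-\vJ=\vu\vv^\top/n$ with sign vectors $\vu,\vv$, and a numbering with $\vu\perp\vv$ makes every eigenvalue zero. Our counterexample has $\vM=\vJ$, so it applies to both readings.
\end{remark}

\section{Main results}

Let $\err(\mu,\lambda)$ be the largest of the four distances
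\begin{align*}
&\|\Femp(\vX(\mu))-F_\lambda\|_\infty, &&\|\Femp(\bm\phi^{-1}\circ\vR(\mu))-F_\lambda\|_\infty,\\
&\|\Femp(\vY(\mu))-F_{n/\lambda}\|_\infty, &&\|\Femp(\bm\psi^{-1}\circ\vR'(\mu))-F_{n/\lambda}\|_\infty,
\end{align*}
and define
\[
\varepsilon(n,K,\gamma)=\frac{K}{\log n}+\frac{K^2}{\log^2n}\min\Big\{K^2,\frac1\gamma\Big\}.
\]

\begin{theorem}[Empirical distribution of values and ranks]\label{thm:main}
There are absolute constants $c,C>0$ such that in every $(K,\gamma)$-market with $\gamma\ge n^{-c/K}$,
\[
\Pp\Big(\max_{\mu\in\cS}\inf_{\lambda>0}\err(\mu,\lambda)\le C\varepsilon(n,K,\gamma)\Big)\ge1-e^{-\sqrt n}.
\]
\end{theorem}

Call a matching \emph{$u$-far} if the empirical distribution of values on some side, and that of rescaled ranks on some side, are each at distance at least $u$ from every exponential distribution.

\begin{theorem}[Optimality]\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds whenever $n$ is a sufficiently large power of two, $K\ge1$ and $0<\gamma\le1$.
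\begin{enumerate}
\item[(a)] There is a $(K,\gamma)$-market whose woman-optimal stable matching is $c\min\{1,\varepsilon(n,K,\gamma)\}$-far with probability at least $1-3/n$.
\item[(b)] If $K\ge C$ and $\gamma\le n^{-C/K}$, the same holds with ``$c$-far''.
\end{enumerate}
\end{theorem}

ABZ compute $\lambda$ from the women's values after discarding the largest ones. They conjecture that the discarding is unnecessary, and that the number of stable matchings is sub-exponential.

\begin{theorem}[Law of hyperbola]\label{thm:hyp}
In a contiguous market, with probability $1-O(1/n)$, every $\mu\in\cS$ satisfies
\[
\big|n^{-1}\|\vX(\mu)\|_1\|\vY(\mu)\|_1-1\big|\le\frac{C}{\log n}
\qquad\text{and}\qquad
\err\big(\mu,\|\vY(\mu)\|_1\big)\le\frac C{\log n},
\]
and $|\cS|\le\exp(n^{1-c})$. Here the constants depend on $C_0$.
\end{theorem}

\subsection{Discussion}

Fix $\gamma>0$. By Theorems~\ref{thm:main} and~\ref{thm:lower}, the exponential law holds uniformly over $(K,\gamma)$-markets when $K=o(\log n)$, with worst-case error of order $K/\log n$. It fails when $K=\Omega(\log n)$, even if $\gamma=1$.

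Now fix $K$. Any gap $n^{-o(1)}$ gives error $O(1/\log n)$, and this order is attained already by uniform preferences ($K=1$). No fixed power $\gamma=n^{-\theta}$ works for all bounded $K$.

\subsection{Results for approximately stable matchings}

Following ABZ, a matching is \emph{$\alpha$-stable} if one can delete at most $\alpha n$ of its pairs so that no blocking pair is left among the remaining agents. Let $\cS_\alpha$ be the set of such matchings. ABZ treat $\alpha<n^{-\theta}$ with $\theta>1/2$. We allow any $\alpha\to0$.

\begin{theorem}\label{thm:approx}
There are absolute constants $c,C>0$ with the following property. Let $0\le\alpha\le1/2$ and $N=\min\{n,1/\alpha\}$. In every $(K,\gamma)$-market with $\gamma\ge N^{-c/K}$,
\[
\Pp\Big(\max_{\mu\in\cS_\alpha}\inf_{\lambda>0}\err(\mu,\lambda)\le C\varepsilon(N,K,\gamma)\Big)\ge1-e^{-\sqrt n}.
\]
\end{theorem}

Theorem~\ref{thm:main} is the case $\alpha=0$. If $k$ men are removed, any stable matching of the remaining market extends to a $(k/n)$-stable matching. This gives the next statement.

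\begin{corollary}
Remove $k$ men, $1\le k\le n/2$, from a $(K,\gamma)$-market with $\gamma\ge(n/k)^{-c/K}$. With probability at least $1-e^{-\sqrt n}$, in every stable matching the men's values and rescaled ranks are within $C\varepsilon(n/k,K,\gamma)$ of an exponential distribution.
\end{corollary}

For fixed $K$ and $\gamma$ this covers every $k=o(n)$. As ABZ observe, the rank law fails under linear imbalance.

A large peak is harmless if it comes from sparsity or from rare large scores. Let $\rms$ denote the root mean square of a vector's entries, and put
\begin{gather*}
\bar A^2=\frac1n\sum_{i,j}\Big(m_{ij}+\frac{a_{ij}}{\phi_i}\Big)a_{ij}^2,\qquad
\bar B^2=\frac1n\sum_{i,j}\Big(m_{ij}+\frac{b_{ji}}{\psi_j}\Big)b_{ji}^2,\\
K_2=\tfrac1n\max\{\bar A\rms(\bm\psi),\ \bar B\rms(\bm\phi)\}.
\end{gather*}

\begin{theorem}[Sparse and heavy-tailed markets]\label{thm:sparse}
Consider a sequence of markets with peak $o(n)$, gap bounded away from zero, and $K_2=O(1)$. If $\alpha\to0$, then $\max_{\mu\in\cS_\alpha}\inf_\lambda\err(\mu,\lambda)\to0$ in probability.
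\end{theorem}

One example is a regular bipartite expander of any degree tending to infinity, with equal scores on the edges and negligible scores elsewhere. Another is a market with independent lognormal public scores.

\section{Intuition and proof ideas}

\subsection{Intuition}

A man's value is the smallest among the offers available to him. It is close to exponential if he has many offers from women he scores highly. Coupon collecting gives a typical man at least about $\log n$ offers, but possibly only a $1/K$ fraction of them are of this kind. This explains the term $K/\log n$.

The same effect biases matching probabilities by a factor $1+O(K/\log n)$. Along a chain of $L$ communities the biases can add up, and the two parameters allow $L$ of order $\min\{K,\gamma^{-1/2}\}$. A mixture of exponentials whose rates have relative spread $u$ is at distance about $u^2$ from an exponential. This explains the second term of $\varepsilon$.

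Finally, a fraction $n^{-\Theta(1/K)}$ of the men may get no offer from their own community. When $\gamma$ is smaller than this fraction, these men decide the balance between communities, and the mutual matrix no longer predicts it.

\subsection{Proof sketch}

\begin{enumerate}
\item[(a)] An expansion argument shows that on one of the two sides almost all values are small.
\item[(b)] A first-moment bound then attaches a market-clearing vector to each stable matching. The sum over matchings is a permanent, which Bregman's inequality controls.
\item[(c)] A deterministic argument shows that clearing vectors are nearly constant. This gives the law for values.
\item[(d)] We compare ranks with values in distribution. Comparing them agent by agent would lose a square root.
\end{enumerate}

\section{Preliminaries}

\subsection{Normalization and the gap}

Put $d=n/K$. In all proofs we divide the men's scores by $\max a_{ij}$ and the women's scores by $K/\max a_{ij}$, so that
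\begin{equation}\label{eq:norm}
a_{ij}\le1,\qquad b_{ji}\le1,\qquad a_{ij}b_{ji}=d\,m_{ij}.
\end{equation}
On each side, values and rescaled ranks are multiplied by the same constant. The pair of rates in $\err$ becomes $(\lambda,d/\lambda)$. Conversely, \eqref{eq:norm} with $\vM$ bistochastic implies that the peak is at most $K$. It also gives $m_{ij}\le K/n$ and $d\le\phi_i,\psi_j\le n$.

Write $m(I,J)=\sum_{i\in I,j\in J}m_{ij}$. Splitting $\vu,\vv\in\R^n$ into constant and mean-zero parts gives
\begin{equation}\label{eq:poinc}
\sum_{i,j}m_{ij}(u_i-v_j)^2\ge\frac\gamma n\sum_{i,j}(u_i-v_j)^2.
\end{equation}

\subsection{Partial matchings}

We use a parameter $\delta$ with $n^{-1/4}\le\delta\le\delta_0$, where $\delta_0$ is a small absolute constant, and set
\[
\eta=\delta^{1/6},\qquad\xi=\delta^{1/13}.
\]
A \emph{partial matching} is a bijection from a set $\cM'$ of men to a set $\cW'$ of women. It is \emph{stable} if no pair in $\cM'\times\cW'$ blocks it. Its value vectors $\vx,\vy$ are set to zero at unmatched agents. Ranks always refer to the complete lists.

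A partial matching is \emph{$\delta$-regular} if $|\cM'|\ge(1-\delta)n$ and $\|\vy\|_\infty\le\delta$. A perfect matching \emph{favors the women} if it contains a stable $\delta$-regular partial matching with $\|\vy\|_\infty\le\delta/2$. Favoring the men is defined symmetrically.

\subsection{Offer vectors}

Let $\vz\in\R_+^n$. Imagine that man $i$ receives offers from woman $j$ at the points of a Poisson process with intensity $m_{ij}z_je^{-a_{ij}s}$ on $s>0$, independently over $j$. He accepts the smallest offer, if there is one. The expected number of offers in $[0,s]$ and the density of the accepted offer are
\[
H_i^{\vz}(s)=\frac1d\sum_jb_{ji}z_j(1-e^{-a_{ij}s}),\qquad
\rho_i^{\vz}(j,s)=m_{ij}z_je^{-a_{ij}s-H_i^{\vz}(s)}.
\]
Let $\pi_{ij}(\vz)=\int_0^\infty\rho_i^{\vz}(j,s)\,\mathrm ds$. The \emph{demand} for woman $j$ is $D_j(\vz)=\sum_i\pi_{ij}(\vz)$. A positive vector $\vz$ is \emph{clearing} if
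\[
\sum_j|D_j(\vz)-1|\le\xi n.
\]
The distribution functions that $\vz$ predicts for men's and women's values are
\[
\Phi_{\vz}(s)=1-\frac1n\sum_ie^{-H_i^{\vz}(s)},\qquad
\Psi_{\vz}(t)=1-\frac1n\sum_je^{-dt/z_j}.
\]

\section{Regularity of values in stable matchings}

\subsection{One side has small values}

\begin{proposition}\label{prop:side}
There is an absolute constant $C_1$ such that the following holds. Let $0<\theta<1$ and
\[
\sigma=\tfrac14\max\{\theta,1/K\},\qquad\beta=\frac{\gamma\sigma}{100},\qquad
r=\big\lceil C_1\min\{K,\gamma^{-1}\log(1/\sigma)\}\big\rceil.
\]
Suppose that $\alpha\le\beta/2$ and $d\ge\theta^{-4}\beta^{-3r}$. With probability at least $1-3re^{-\beta n/2}$, every stable partial matching with at least $(1-\alpha)n$ pairs has a side on which at most $\theta n$ values exceed $\theta$.
\end{proposition}

The proof is in Appendix~\ref{app:side}. If $\theta=\delta/2$ and $\alpha\le\delta/2$, the conclusion implies that every $\mu\in\cS_\alpha$ favors the women or the men.

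\subsection{Reduction to clearing vectors}

The next proposition uses only \eqref{eq:norm}, and not the gap. It is proved in Appendix~\ref{app:red}.

\begin{proposition}\label{prop:red}
\textup{(a)} The expected number of stable $\delta$-regular partial matchings is at most $e^{C\eta n}$.

\textup{(b)} With probability at least $1-e^{-\eta n}$, every matching $\mu$ that favors the women has a clearing vector $\vz\in(0,d\delta]^n$ with
\[
\|\Femp(\vX(\mu))-\Phi_{\vz}\|_\infty\le2\xi,\qquad\|\Femp(\vY(\mu))-\Psi_{\vz}\|_\infty\le2\xi.
\]
\end{proposition}

\subsection{Clearing vectors are nearly constant}\label{sec:flat}

Let $\vz$ be clearing and let $\tau$ be its $\lceil\xi^{1/4}n\rceil$-th largest entry. Define
\begin{equation}\label{eq:v}
v_j=\min\{z_j,\tau\},\qquad\ell_i=(\vM\vv)_i,\qquad\lambda=\frac1n\sum_jv_j,\qquad
V=\frac1n\sum_j\Big(\frac{v_j}\lambda-1\Big)^2.
\end{equation}
Note that $\lambda\le\tau\le\xi^{-1/4}\lambda$.

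\begin{lemma}\label{lem:trunc}
\textup{(a)} $\|\Phi_{\vv}-\Phi_{\vz}\|_\infty$ and $\|\Psi_{\vv}-\Psi_{\vz}\|_\infty$ are at most $3\xi^{1/4}$.

\textup{(b)} $K\lambda\ge\frac1{nd}\sum_j\psi_jv_j\ge\frac15\log(1/\xi)$.

\textup{(c)} Let $0\le u\le t<\tau$, $J=\{j:v_j>t\}$ and $v'_j=\max\{v_j,u\}$. Then $\sum_{j\in J}D_j(\vv')\le|J|+\xi n$.
\end{lemma}

\begin{proof}
Passing from $\vz$ to $\vv$ thins the offers of at most $2\xi^{1/4}n$ women. A man's accepted offer changes only if it came from one of them, and their total demand is at most $3\xi^{1/4}n$. This proves (a).

Under $\vz$, the average probability of having no offer is at most $\xi$. Under $\vv$ it is therefore at most $4\xi^{1/4}$. For man $i$ it equals $\exp(-\sum_jb_{ji}v_j/d)$, so Jensen's inequality and $\psi_j\le n$ give (b).

Passing from $\vz$ to $\vv'$ removes offers from $J$ and adds offers from outside $J$. This can only lower the demand for $J$, which proves (c).
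\end{proof}

Integrating (c), with $u=0$, against $2t\,\mathrm dt$ gives
\begin{equation}\label{eq:test}
\frac1n\sum_j(D_j(\vv)-1)v_j^2\le\xi\tau^2\le\xi^{1/2}\lambda^2.
\end{equation}

\begin{proposition}\label{prop:flat}
In a $(K,\gamma)$-market, every clearing vector satisfies
\begin{gather}
\gamma\lambda^2V\le\frac1n\sum_{i,j}m_{ij}(v_j-\ell_i)^2\le C(1+\xi^{1/2}\lambda^2),\label{eq:flat1}\\
\min\{V,1\}\le C\Big(\frac{K^2}{\lambda^2}+K^2\xi^{1/2}+\frac{\xi^{1/2}+e^{-\lambda/8}}\gamma\Big).\label{eq:flat2}
\end{gather}
\end{proposition}

The proof is in Appendix~\ref{app:flat}.

\section{Empirical distribution of values and ranks}

\subsection{Values}

Write $H_i=H_i^{\vv}$. Since $a_{ij}\le1$,
\begin{equation}\label{eq:H}
\ell_i(1-e^{-s})\le H_i(s)\le\ell_is.
\end{equation}

\begin{lemma}\label{lem:val}
With the notation \eqref{eq:v}, both $\|\Psi_{\vv}-F_{d/\lambda}\|_\infty$ and $\sup_{s\ge0}|\frac1n\sum_ie^{-\ell_is}-e^{-\lambda s}|$ are at most $CV$. Moreover, $\|\Phi_{\vv}-F_\lambda\|_\infty\le C(V+1/\lambda)$.
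\end{lemma}

\begin{proof}
The functions $g(u)=e^{-tu}$ and $g(u)=e^{-t/u}$ satisfy $|g'(1)|\le1$ and $|g''(u)|\le C/u^2$, uniformly in $t\ge0$. They are bounded by one, so
\[
|g(u)-g(1)-g'(1)(u-1)|\le C(u-1)^2\qquad(u>0).
\]
Average this over $u=v_j/\lambda$, or over $u=\ell_i/\lambda$. Both families have mean one and variance at most $V$. This gives the first two bounds.

By \eqref{eq:H}, the difference $e^{-H_i(s)}-e^{-\ell_is}$ is nonnegative. It is at most $\ell_is^2e^{-\ell_is/2}$ for $s\le1$, and at most $e^{-\ell_i/2}$ for $s>1$. Hence it is at most $C\min\{1,1/\ell_i\}$. By Chebyshev's inequality, the average of $\min\{1,1/\ell_i\}$ is at most $2/\lambda+4V$.
\end{proof}

\subsection{Ranks}

Let $a_i^*=\sum_ja_{ij}^2/\phi_i$ and $b_j^*=\sum_ib_{ji}^2/\psi_j$. The next lemma is proved in Appendix~\ref{app:rank}.

\begin{lemma}\label{lem:rank}
With probability at least $1-e^{-\eta n}$, every matching that favors the women satisfies
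\begin{align*}
\|\Femp(\bm\phi^{-1}\circ\vR)-\Femp(\vX)\|_\infty&\le C\xi+\frac Cn\sum_i\big(\one\{\phi_iX_i\le1\}+\min\{1,a_i^*X_i\}\big),\\
\|\Femp(\bm\psi^{-1}\circ\vR')-\Femp(\vY)\|_\infty&\le C\xi+\frac Cn\sum_j\big(\one\{\psi_jY_j\le1\}+\min\{1,b_j^*Y_j\}\big).
\end{align*}
\end{lemma}

Each summand is at most $f(t)=\one\{t\le1/d\}+\min\{1,t\}$, evaluated at the agent's value. The function $f$ has total variation $2$, and
\begin{equation}\label{eq:f}
\int f\,\mathrm dF_\kappa\le\frac\kappa d+\frac1\kappa.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:approx}]
Write the hypothesis as $\gamma\ge N^{-c_1/K}$, with $c_1$ a small absolute constant. We may assume that $\varepsilon=\varepsilon(N,K,\gamma)$ is below a small absolute constant, since otherwise the claim is trivial. Then $N$ is large and $K\le\log N$. Take $\delta=N^{-1/8}$.

We first check Proposition~\ref{prop:side} with $\theta=\delta/2$. Here $\sigma=1/(4K)$ and $\beta=\gamma/(400K)\ge N^{-1/4}\ge2\alpha$. If $K\le(\log n)^{3/4}$, then
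\[
r\log(1/\beta)\le CK\log(400K)+Cc_1\log N\le\tfrac1{10}\log n.
\]
If $K>(\log n)^{3/4}$, then $K^4>\log^2N$, so $\varepsilon<1$ forces $1/\gamma\le(\log N)^2/K^2\le\sqrt{\log n}$. In that case
\[
r\log(1/\beta)\le C\sqrt{\log n}\,(\log\log n)^2\le\tfrac1{10}\log n.
\]
In both cases $\theta^{-4}\beta^{-3r}\le16n^{4/5}\le d$.

So, with probability at least $1-3re^{-\beta n/2}-4e^{-\eta n}\ge1-e^{-\sqrt n}$, every $\mu\in\cS_\alpha$ favors one side, and the conclusions of Proposition~\ref{prop:red}(b) and Lemma~\ref{lem:rank} hold together with their mirror images.

By symmetry, let $\mu$ favor the women. Take its clearing vector and use the notation \eqref{eq:v}. Since $\xi=N^{-1/104}$, Lemma~\ref{lem:trunc}(b) and $z_j\le d\delta$ give
\begin{equation}\label{eq:lam}
\frac{\log N}{520K}\le\lambda\le d\delta.
\end{equation}
For $c_1\le10^{-4}$, each of $\xi^{1/4}$, $K^2\xi^{1/2}$, $\xi^{1/2}/\gamma$ and $e^{-\lambda/8}/\gamma$ is $O(K/\log N)$. The better of \eqref{eq:flat1} and \eqref{eq:flat2} therefore gives $V\le C\varepsilon$.

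By Lemmas~\ref{lem:trunc}(a) and~\ref{lem:val}, the values on the two sides are within $C\varepsilon$ of $F_\lambda$ and $F_{d/\lambda}$. By Lemma~\ref{lem:rank} and \eqref{eq:f}, the rescaled ranks are within $C(\varepsilon+\lambda/d+1/\lambda)\le C\varepsilon$ of the values.
\end{proof}

Theorems~\ref{thm:hyp} and~\ref{thm:sparse} are proved in Appendix~\ref{app:more}, and Theorem~\ref{thm:lower} in Appendix~\ref{app:lower}.

\section{Conclusion}

The exponential welfare law needs very little connectivity and no lower bound on scores, but it does need some control of large scores. In terms of the peak and the gap, we have found its worst-case error up to a constant factor, except when $\gamma<n^{-c/K}$ and Theorem~\ref{thm:lower}(b) does not apply. For large $K$, what remains open is the constant in the exponent of the threshold $\gamma=n^{-\Theta(1/K)}$. We have also not determined the rate in Theorem~\ref{thm:sparse}.

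\appendix

\section{Proof of Proposition~\ref{prop:side}}\label{app:side}

Let $\beta_0=\beta_r=\theta/2$, and $\beta_k=\beta$ for $0<k<r$. Define thresholds by
\[
s_0=\theta,\qquad ds_kt_k=10/\beta_k,\qquad ds_{k+1}t_k=\beta/20.
\]
The $s_k$ decrease and the $t_k$ increase. Since $\beta\le1/400$, we have $t_r\le\beta^{-3r}/(d\theta^3)\le\theta$.

For $s,t\le1$, the event $\{X_{ij}\le s,\ Y_{ji}\le t\}$ has probability between $dst\,m_{ij}/4$ and $dst\,m_{ij}$. Consider the following properties.
\begin{enumerate}
\item[(i)] For $0\le k\le r$, every $I\times J$ with $m(I,J)>\beta_kn$ contains a pair with $X_{ij}\le s_k$ and $Y_{ji}\le t_k$.
\item[(ii)] For $0\le k<r$, at most $\beta n/2$ pairs have $X_{ij}\le s_{k+1}$ and $Y_{ji}\le t_k$.
\end{enumerate}
For each $k$, (i) fails with probability at most $4^ne^{-5n/2}\le e^{-n}$. By Chernoff's bound, (ii) fails with probability at most $(e/10)^{\beta n/2}\le e^{-\beta n/2}$. Assume that both hold.

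Suppose that a stable partial matching violates the conclusion. Put $I_k=\{i:x_i>s_k\}$ and $J_k=\{j:y_j\le t_k\}$. Both sequences of sets increase. Stability with (i), and $\alpha\le\beta/2$ with (ii), give
\begin{equation}\label{eq:chain}
m(I_k,J_k^c)\le\beta_kn,\qquad|J_k|\le|I_{k+1}|+\beta n.
\end{equation}
As $|I_0|>\theta n$, we have
\[
|I_0|/2\le m(I_0,J_0)\le\min\{|J_0|,\ K|I_0||J_0|/n\},
\]
so $|J_0|\ge2\sigma n$. In the same way, $|J_r^c|>\theta n$ gives $|I_r^c|\ge2\sigma n$. Hence $|I_1|\ge\sigma n$ and $|J_{r-1}^c|\ge\sigma n$.

For $0<k<r$ let $g_k=|J_k|-|I_k|=m(I_k^c,J_k)-m(I_k,J_k^c)$. Applying \eqref{eq:poinc} to indicators gives $g_k\ge\gamma|I_k||J_k^c|/n-2\beta n$. Either $g_k\ge n/2$, or one of $|I_k|,|J_k^c|$ is at least $n/4$. In both cases
\begin{equation}\label{eq:g}
g_k\ge\frac\gamma5\min\{|I_k|,|J_k^c|\}\ge20\beta n.
\end{equation}
We now bound $r$ in two ways.

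By \eqref{eq:chain}, both $|I_{k+1}|-|I_k|$ and $|J_{k-1}^c|-|J_k^c|$ are at least $g_k-\beta n$. With \eqref{eq:g} this gives
\[
\frac{|I_{k+1}|}{|J_k^c|}\ge\Big(1+\frac\gamma6\Big)\frac{|I_k|}{|J_{k-1}^c|}\qquad(0<k<r).
\]
These ratios lie in $[\sigma,1/\sigma]$, so $r\le C\gamma^{-1}\log(1/\sigma)$.

Next, for $1\le k\le r-3$ let $S_k=|I_{k+2}|-|J_k|$. Then $S_k\ge g_{k+1}-2\beta n\ge0.9g_{k+1}\ge18\beta n$. The sets $I_{k+2}\setminus I_k$ and $J_{k+2}\setminus J_k$ have sizes $S_k+g_k$ and $S_k+g_{k+2}$. So \eqref{eq:chain} gives
\[
S_k\le m(I_{k+2},J_k^c)\le2\beta n+\frac Kn(S_k+g_k)(S_k+g_{k+2}).
\]
If $|J_{k+2}|-|I_k|\le n/(4K)$, then both sizes are at most $n/(4K)$. It follows that $\frac89S_k\le\frac14(S_k+\min\{g_k,g_{k+2}\})$, and hence $\min\{g_k,g_{k+2}\}>g_{k+1}$. This cannot hold for two consecutive values of $k$. Therefore
\[
|I_{k+5}|-|I_k|\ge|J_{k+3}|-|I_k|>\frac n{4K}\qquad(1\le k\le r-6),
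\]
so $r\le CK$. For $C_1$ large, the two bounds contradict the definition of $r$. \qed

\section{Proof of Proposition~\ref{prop:red}}\label{app:red}

An \emph{outcome} $\omega=(\mu,\vx,\vy)$ is a $\delta$-regular partial matching together with its values. Integration over outcomes means summing over $\mu$ and integrating over the matched agents' values. For a measurable set $\cE$ of outcomes, the expected number of stable partial matchings with outcome in $\cE$ is $\nu(\cE)=\int_{\cE}p$, where
\[
p(\omega)=\prod_{(i,j)\in\mu}a_{ij}b_{ji}e^{-a_{ij}x_i-b_{ji}y_j}
\prod_{(i,j)\notin\mu}\big(1-(1-e^{-a_{ij}x_i})(1-e^{-b_{ji}y_j})\big).
\]
For positive $\vz$, we compare $p$ with
\[
q_{\vz}(\omega)=\prod_{i\in\cM'}\rho_i^{\vz}(\mu(i),x_i)\prod_{j\in\cW'}\frac d{z_j}e^{-dy_j/z_j}.
\]
Since $y_j\le\delta$, we have $1-e^{-b_{ji}y_j}\ge(1-\delta)b_{ji}y_j$. So the factor of each pair outside $\mu$ is at most $\exp(-(1-\delta)b_{ji}y_j(1-e^{-a_{ij}x_i}))$. The same bound holds for the factor $e^{-b_{ji}y_j}$ of a pair in $\mu$. The prefactors $z_j$ in $q_{\vz}$ cancel, and we obtain
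\begin{equation}\label{eq:pq}
\log\frac p{q_{\vz}}\le\sum_i\big[H_i^{\vz}(x_i)-(1-\delta)H_i^{d\vy}(x_i)\big]+\sum_j\frac{dy_j}{z_j}.
\end{equation}

\subsection{The sum over matchings}

A \emph{test} is a function
\[
G(\omega)=\sum_{i\in\cM'}g_i(\mu(i),x_i)+\sum_{j\in\cW'}g'_j(y_j),\qquad|g_i|,|g'_j|\le1.
\]
Let $G^{\vz}$ be the sum of the means of all $2n$ functions $g_i,g_j'$. Here $g_i$ is evaluated at man $i$'s accepted offer, and is zero if he has none, while $g_j'$ is evaluated at an $\Exp(d/z_j)$ variable.

\begin{lemma}\label{lem:perm}
For $\vz\in(0,d\delta]^n$ and every test $G$,
\[
\int q_{\vz}\,e^{\sqrt\eta\,(G-G^{\vz})}\le e^{-n+C\eta n}.
\]
\end{lemma}

\begin{proof}
Tilt each of the $2n$ laws above by $e^{\sqrt\eta g_i}$ or $e^{\sqrt\eta g_j'}$. The normalizing constants lie in $[1/e,e]$. By Hoeffding's lemma, their product is at most $\exp(\sqrt\eta\,G^{\vz}+\eta n)$. Omitting the constants of unmatched agents costs at most $e^{2\delta n}$.

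So for fixed $\cM',\cW'$ of size $k$, the integral is at most $e^{C\eta n}$ times the permanent of the $k\times k$ matrix of tilted acceptance probabilities. This matrix has row sums at most one. Since $\pi_{ij}(\vz)\le b_{ji}z_j/d\le\delta$, its entries are at most $e^2\delta\le1/D$, where $D=\lfloor1/(8\delta)\rfloor$.

The theorem of \citet{Bregman} says that a $0/1$ matrix with positive row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. We use a standard consequence \citep[see][]{Barvinok}. The permanent is linear in each row. Under our constraints it is therefore maximized when each row is $1/D$ times a $0/1$ vector with at most $D$ ones. Hence it is at most
\[
\big((D!)^{1/D}/D\big)^k\le e^{-k}(eD)^{k/D}\le e^{-n+\eta n}.
\]
Finally, there are at most $e^{\eta n}$ choices of $(\cM',\cW')$.
\end{proof}

\subsection{Choosing the offer vector}

Fix $\cE$ with $\nu(\cE)>0$, and draw $\omega$ from $\cE$ with density $p/\nu(\cE)$. Given $\omega$, let $Z=(Z_j)$ have independent Bernoulli entries with means $y_j/\sqrt\delta$. Put
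\[
\hat\vy=\sqrt\delta\,Z,\qquad\bar\vy=\E[\vy\mid Z],\qquad z_j=d\big((1-3\eta)\bar y_j+\eta\delta/n\big).
\]
Thus $\vz\in(0,d\delta]^n$ is a function of $Z$, and $\E[\hat\vy\mid\omega]=\vy$. Let $Q_Z$ be the conditional density of $\omega$ given $Z$.

\begin{lemma}\label{lem:decor}
$\E\log(Q_Z/q_{\vz})\le n+C\eta n-\log\nu(\cE)$.
\end{lemma}

\begin{proof}
Let
\[
B_i=\sup_{s\ge0}\big[(1-2\eta)H_i^{d\vy}(s)-H_i^{d\hat\vy}(s)\big].
\]
We first show that $\E B_i\le2\eta$. Condition on $\omega$. For each integer $k\ge0$ for which it exists, let $s_k$ solve $H_i^{d\vy}(s_k)=k\eta$. By monotonicity,
\[
B_i\le\eta+\max_k\big[(1-2\eta)k\eta-H_i^{d\hat\vy}(s_k)\big].
\]
The variable $H_i^{d\hat\vy}(s_k)$ has mean $k\eta$ and is a sum of independent terms in $[0,\eta^3]$. Since $e^{-u}\le1-(1-\eta)u$ for $0\le u\le\eta$,
\[
\E\exp\Big(\eta^{-2}\big[(1-2\eta)k\eta-H_i^{d\hat\vy}(s_k)\big]\Big)\le e^{-k}.
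\]
Summing over $k$ and applying Jensen's inequality gives $\E B_i\le\eta+\eta^2\log2\le2\eta$.

The function $H_i$ is linear in the vector. Conditioning on $Z$ therefore gives
\[
(1-2\eta)H_i^{d\bar\vy}(s)\le H_i^{d\hat\vy}(s)+\E[B_i\mid Z]\qquad\text{for all }s.
\]
Substitute $s=x_i$ and take expectations. Since $\E H_i^{d\hat\vy}(x_i)=\E H_i^{d\vy}(x_i)$ and $1-3\eta\le(1-\delta)(1-2\eta)$, we get
\[
\E H_i^{\vz}(x_i)\le(1-\delta)\E H_i^{d\vy}(x_i)+3\eta.
\]
Also $\E[dy_j/z_j]\le1/(1-3\eta)$. By \eqref{eq:pq}, $\E\log(p/q_{\vz})\le n+C\eta n$.

By Bayes' rule, $\E\log(Q_Z/p)$ is at most the entropy of $Z$ minus $\log\nu(\cE)$. Each $Z_j$ has mean at most $\sqrt\delta$, so this entropy is at most $\eta n$.
\end{proof}

\subsection{Completing the proof}

For a bounded function $\Gamma$ of $(\omega,Z)$, Jensen's inequality, conditionally on $Z$, gives
\begin{equation}\label{eq:gibbs}
\E\Gamma\le\E\log\frac{Q_Z}{q_{\vz}}+\E\log\int q_{\vz}e^\Gamma.
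\end{equation}
With $\Gamma=0$, Lemmas~\ref{lem:perm} and~\ref{lem:decor} yield $\log\nu(\cE)\le C\eta n$. This proves (a).

For (b), let $\cE$ be the set of outcomes for which no $\vz\in(0,d\delta]^n$ makes all three quantities
\begin{equation}\label{eq:three}
\frac1n\sum_j|D_j(\vz)-1|,\qquad\|\Femp(\vx)-\Phi_{\vz}\|_\infty,\qquad\|\Femp(\vy)-\Psi_{\vz}\|_\infty
\end{equation}
smaller than $\xi$. By continuity it is enough to consider rational $\vz$, so $\cE$ is measurable. Suppose that $\nu(\cE)\ge e^{-\eta n}$. Given $Z$, use the following tests, at most $5n$ in all, with unspecified functions set to zero:
\begin{itemize}
\item $g_i(j,s)=\operatorname{sign}(1-D_j(\vz))$ for all $i$;
\item $g_i(j,s)=\pm\one\{s\le t\}$ for all $i$, where $t=\infty$ or $n\Phi_{\vz}(t)\in[n-1]$;
\item $g_j'(y)=\pm\one\{y\le t\}$ for all $j$, where $n\Psi_{\vz}(t)\in[n-1]$.
\end{itemize}
Each quantity in \eqref{eq:three} is at most $\frac1n\max_G(G-G^{\vz})+\delta+\frac1n$.

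Apply \eqref{eq:gibbs} with $\Gamma=\sqrt\eta\max_G(G-G^{\vz})$, and bound $e^\Gamma$ by the sum over tests. The two lemmas give $\E\Gamma\le C\eta n+\log(5n)\le C\eta n$. Hence for some $\omega\in\cE$ and some $\vz$, all three quantities are at most $C\delta^{1/12}<\xi$. This contradicts the definition of $\cE$.

So $\nu(\cE)<e^{-\eta n}$, and with probability at least $1-e^{-\eta n}$ no stable partial matching has its outcome in $\cE$. Restoring at most $\delta n$ pairs moves each empirical distribution by at most $\delta$. This proves (b). \qed

\section{Proof of Proposition~\ref{prop:flat}}\label{app:flat}

Let $h_{ij}=\int_0^1e^{-a_{ij}s-H_i(s)}\,\mathrm ds$. Then $\tilde\pi_{ij}=m_{ij}v_jh_{ij}\le\pi_{ij}(\vv)$ is the probability that $i$ accepts an offer of value at most one from $j$. By \eqref{eq:H},
\begin{equation}\label{eq:h}
\frac1{\ell_i+2}\le h_{ij}\le\int_0^1e^{-H_i(s)}\,\mathrm ds\le\frac1{\ell_i}+\frac3{\ell_i^2},
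\qquad0\le1-\sum_j\tilde\pi_{ij}\le e^{-\ell_i/2}.
\end{equation}
The lower bound uses $(1-e^{-u})/u\ge1/(1+u)$. For the upper bound, substitute $u=1-e^{-s}$ and use $1/(1-u)\le1+3u$. These bounds hold for any positive offer vector.

\subsection{Proof of \eqref{eq:flat1}}

The first inequality follows from \eqref{eq:poinc}. For the second, write
\[
\sum_j(\tilde\pi_{ij}-m_{ij})v_j^2=\sum_jm_{ij}(v_jh_{ij}-1)(v_j^2-\ell_i^2)-\ell_i^2\Big(1-\sum_j\tilde\pi_{ij}\Big).
\]
The subtracted term is at most $3$. Let $u=|v_j-\ell_i|$. By \eqref{eq:h},
\[
(v_jh_{ij}-1)(v_j^2-\ell_i^2)\ge
\begin{cases}
u(u-2)\,\dfrac{u+2\ell_i}{\ell_i+2}&\text{if }v_j\ge\ell_i,\\[2ex]
u(u-3)\,\dfrac{\ell_i+v_j}{\ell_i}&\text{if }v_j<\ell_i.
\end{cases}
\]
The first fraction is at least $1$ when $u\ge2$, and at most $2$ when $u<2$. The second lies in $[1,2]$. In every case the product is at least $u^2-6u\ge u^2/2-18$. Averaging over $i$ gives
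\[
\frac1{2n}\sum_{i,j}m_{ij}(v_j-\ell_i)^2-21\le\frac1n\sum_j(D_j(\vv)-1)v_j^2,
\]
and \eqref{eq:test} finishes the proof.

\subsection{Proof of \eqref{eq:flat2}}

Let $\Delta=24+\xi^{1/4}\tau$ and $\chi=\xi^{1/2}+e^{-\tau/8}$. We may assume that $K\Delta\le\tau/200$ and $\chi\le\gamma/100$. Otherwise the claim is trivial, because $\tau\ge\lambda$.

Put $v'_j=\max\{v_j,\tau/2\}$, and let $\ell_i'$, $h'_{ij}$, $\tilde\pi'_{ij}$ refer to $\vv'$. Then $\ell_i'\in[\tau/2,\tau]$, and \eqref{eq:h} gives $|\ell_i'v_j'h'_{ij}-v'_j|\le6$. Define symmetric weights on pairs of women by
\[
W_{jl}=\sum_im_{ij}m_{il}\,\tau/\ell_i'.
\]
Their row sums are at least one, and $W_{jl}\le2K/n$. We write $W(\cdot,\cdot)$ for sums over sets. For any set $J$, \eqref{eq:poinc} applied to $\vM\one_J$ and $\one_J$ gives
\begin{equation}\label{eq:Wexp}
W(J,J^c)\ge\gamma|J||J^c|/n.
\end{equation}

Now let $J=\{j:v_j>t\}$ with $\tau/2\le t<\tau$, so that $|J|\ge\xi^{1/4}n$. For each $i$,
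\begin{align*}
\sum_{j\in J}\tilde\pi'_{ij}-\Big(\sum_{j\in J}m_{ij}\Big)\sum_l\tilde\pi'_{il}
&=\sum_{j\in J,\,l\notin J}m_{ij}m_{il}(v_j'h'_{ij}-v_l'h'_{il})\\
&\ge\frac1{\ell_i'}\sum_{j\in J,\,l\notin J}m_{ij}m_{il}(v'_j-v'_l-12).
\end{align*}
Sum over $i$, and use \eqref{eq:h} and Lemma~\ref{lem:trunc}(c):
\begin{equation}\label{eq:level}
\sum_{j\in J,\,l\notin J}W_{jl}(v_j'-v_l'-12)\le\tau\big(\xi n+e^{-\tau/4}|J|\big)\le\Delta\chi|J|.
\end{equation}

Let $J_k=\{j:v_j>\tau-k\Delta\}$, $U_k=J_k\setminus J_{k-1}$ and $w_k=W(J_k,J_k^c)$. Apply \eqref{eq:level} to $J_k$, where $1\le k\le27K$. The factor $v_j'-v_l'-12$ is at least $-\Delta/2$ on $U_k\times U_{k+1}$, and at least $\Delta/2$ on all other pairs. Hence
\begin{equation}\label{eq:cut}
w_k\le2W(U_k,U_{k+1})+2\chi|J_k|.
\end{equation}

Among $\lceil8K\rceil$ disjoint triples of consecutive layers, one triple $U=U_{k-1}\cup U_k\cup U_{k+1}$, with $2\le k\le27K$, has at most $n/(8K)$ members. Then $W(U_k,U)\le|U_k|/4$. By \eqref{eq:cut},
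\[
|U_k|\le W(U_k,U_k)+w_{k-1}+w_k\le2W(U_k,U)+4\chi|J_k|\le\tfrac12|U_k|+4\chi|J_k|.
\]
So $|U_k|\le8\chi|J_k|$, and \eqref{eq:cut} gives $w_k\le6\chi|J_k|$. By \eqref{eq:Wexp}, $|J_k^c|\le6\chi n/\gamma$. Therefore
\[
\lambda^2V+(\tau-\lambda)^2=\frac1n\sum_j(\tau-v_j)^2\le(27K\Delta)^2+\frac{6\chi\tau^2}\gamma.
\]
The right side is at most $\tau^2/4$, so $\lambda\ge\tau/2$. Dividing by $\lambda^2$ gives \eqref{eq:flat2}. \qed

\section{Additional proofs}\label{app:more}

\subsection{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

\paragraph{One agent.} Fix a woman $j$ and a nonempty set $O$ of men. Let $y=\min_{i\in O}Y_{ji}$, and let $R$ be the rank of the minimizer. Then $y\sim\Exp(\kappa)$ with $\kappa=\sum_{i\in O}b_{ji}$. Put $\theta=\kappa/\psi_j$ and $f_j(y)=\one\{\psi_jy\le1\}+\min\{1,b_j^*y\}$. We claim that
\begin{equation}\label{eq:single}
\sup_t|\Pp(R/\psi_j>t)-\Pp(y>t)|\le C\min\{1,\theta+b_j^*/\kappa\}\le C\,\E f_j(y).
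\end{equation}
The second inequality follows by integrating against the exponential density. For the first, we may assume that $\theta\le1/2$.

Generate her list by sampling with replacement and skipping repeats. Fix $k\ge1$ and look only at the draws outside $O$. Let $N_k\le\infty$ be the number of them needed to see $k$ distinct men. Then $\Pp(R>k)=\E(1-\theta)^{N_k}$. Let $U$ count the coinciding pairs among the first $2k$ of these draws, so that $\E U\le8k^2b_j^*/\psi_j$. If $U\le k$, then $N_k\le k+U$. In all cases,
\[
(1-\theta)^k(1-\theta U-U/k)\le(1-\theta)^{N_k}\le(1-\theta)^k.
\]
Hence
\[
|\Pp(R>k)-(1-\theta)^k|\le8e^{-\theta k}(\theta k^2+k)\,b_j^*/\psi_j\le Cb_j^*/\kappa.
\]
Since $|(1-\theta)^{\lfloor t\psi_j\rfloor}-e^{-\kappa t}|\le C\theta$, the claim follows.

\paragraph{One partial matching.} Fix a partial matching $\mu$ with at least $(1-\delta)n$ pairs, and condition on all the $X_{ij}$. For $j\in\cW'$ let $O_j=\{i\in\cM':X_{ij}\le x_i\}$. Then $\mu$ is stable and $\delta$-regular exactly when each $j\in\cW'$ likes her partner best in $O_j$ and has $y_j\le\delta$.

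Given this event, the pairs $(y_j,R'_j)$ are independent. The identity of the smallest of independent exponential variables is independent of its value. So $(y_j,R_j')$ has the law of $(y,R)$ above for $O=O_j$, conditioned on $y\le\delta$. Call this law $\Pp'$.

The last conditioning changes the law by $e^{-\kappa\delta}$ in total variation, and $e^{-\kappa\delta}\le2\Pp'(y>\delta/2)$. Under $\Pp'$, the distance in \eqref{eq:single} is therefore at most
\[
C\,\E'\big[f_j(y_j)+\one\{y_j>\delta/2\}\big].
\]
Apply Hoeffding's inequality to the average of the bracketed variables. Apply it also to the two empirical distribution functions, at $n$ quantiles of their means and at the left limits there. Outside conditional probability $Cne^{-c\xi^2n}$, all three are uniformly within $\xi$ of their means. If also $\|\vy\|_\infty\le\delta/2$, the indicators vanish, and the women's inequality holds for every perfect matching containing $\mu$.

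\paragraph{All partial matchings.} By Proposition~\ref{prop:red}(a), the total failure probability is at most $Cne^{C\eta n-c\xi^2n}$. This is at most $\frac12e^{-\eta n}$, because $\xi^2/\eta=\delta^{-1/78}$ is large. For the men, condition on all the $Y_{ji}$ instead. The argument is the same, except that no conditioning on small values occurs. \qed

\subsection{Proof of Theorem~\ref{thm:hyp}}

Constants here depend on $C_0$, and $n$ is large. We have $K=O(1)$, and all normalized scores are at least $c$. Work on the event from the proof of Theorem~\ref{thm:main}, and by symmetry let $\mu\in\cS$ favor the women. Then $\lambda\ge c\log n$ and $V\le C/\log n$. The two empirical distributions of values are within $n^{-c}$ of $\Phi_{\vv}$ and $\Psi_{\vv}$.

\paragraph{The bulk.} Contiguity gives $c\lambda\le\ell_i\le C\lambda$. By \eqref{eq:h}, $D_j(\vv)\ge cv_j/\lambda$. Lemma~\ref{lem:trunc}(c), with $u=0$ and $t$ just below $\tau$, then gives $\tau\le C\lambda$.

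Choose $s_0=c(\log n)/\lambda\le1$ and $t_0=\lambda(\log n)/d\le\delta\log n$. Both $1-\Phi_{\vv}(s_0)$ and $1-\Psi_{\vv}(t_0)$ are at most $n^{-c}$. By \eqref{eq:H} and \eqref{eq:h},
\[
\int_0^{s_0}e^{-H_i(s)}\,\mathrm ds=\frac{1+O(1/\log n)}{\ell_i},
\]
and the average of $1/\ell_i$ is $(1+O(V))/\lambda$. Integrating the empirical tails therefore gives
\begin{equation}\label{eq:bulk}
\sum_i\min\{X_i,s_0\}=\Big(1+O\big(\tfrac1{\log n}\big)\Big)\frac n\lambda,\qquad
\sum_j\min\{Y_j,t_0\}=\Big(1+O\big(\tfrac1{\log n}\big)\Big)\frac{n\lambda}d.
\end{equation}
Deleting the pairs with $X_i>s_0$ or $Y_j>t_0$ leaves a stable $\delta'$-regular partial matching, for a fixed $\delta'=n^{-c}$.

\paragraph{The deleted agents.} With probability $1-O(1/n)$, all values in the market are at most $T=C\log n$. Fix any partial matching with at least $(1-\delta')n$ pairs, and condition on the values inside $\cM'\times\cW'$. These decide whether it is stable and $\delta'$-regular. Put $\Sigma=\sum_{j\in\cW'}\min\{y_j,1\}$, and for $i\notin\cM'$ let
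\[
\tilde x_i=\min\big(\{T\}\cup\{X_{ij}:j\in\cW',\ Y_{ji}<y_j\}\big).
\]
In any stable extension, man $i$ has value at most $\tilde x_i$.

The $\tilde x_i$ are conditionally independent. For $s<T$, we have $\Pp(\tilde x_i>s)\le e^{-c\Sigma\min\{s,1\}}\le e^{-c\Sigma s/T}$. Hence
\[
\Pp\Big(\sum_{i\notin\cM'}\tilde x_i>uT/\Sigma\Big)\le2^{\delta'n}e^{-cu/2}.
\]
Take $u=C(\delta')^{1/6}n$, and sum over partial matchings using Proposition~\ref{prop:red}(a). With probability $1-O(1/n)$, we get $\sum_{i\notin\cM'}\tilde x_i\le n^{1-c}/\Sigma$ for all stable $\delta'$-regular partial matchings. The same argument applies to the unmatched women, with $\Sigma'=\sum_{i\in\cM'}\min\{x_i,1\}$.

For the partial matching obtained from $\mu$, \eqref{eq:bulk} gives $\Sigma\ge c\lambda$ and $\Sigma'\ge cn/\lambda$. So the deleted agents change each sum in \eqref{eq:bulk} by a factor $1+O(n^{-c})$. In the balanced form this says that $\lambda\|\vX(\mu)\|_1/n$ and $\|\vY(\mu)\|_1/\lambda$ are both $1+O(1/\log n)$. Multiplying a rate by $1+u$ moves the exponential distribution by $O(|u|)$, so the first two claims follow.

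\paragraph{The count.} Every stable matching extends a stable $\delta$-regular partial matching or its mirror image, where $\delta=n^{-1/8}$. By Proposition~\ref{prop:red}(a) and Markov's inequality, with probability $1-O(1/n)$ there are at most $ne^{C\eta n}$ of these. Each has at most $\lfloor\delta n\rfloor!$ extensions. \qed

\subsection{Proof of Theorem~\ref{thm:sparse}}

Let $K$ be the peak, so that $d\to\infty$, and fix a small $\delta$. In Proposition~\ref{prop:side} with $\theta=\delta/2$, both $r$ and $1/\beta$ stay bounded as $n\to\infty$. So with probability tending to one, every $\mu\in\cS_\alpha$ favors one side, and the conclusions of Proposition~\ref{prop:red}(b) and Lemma~\ref{lem:rank} hold with their mirror images. Let $\mu$ favor the women. It suffices to bound $\err(\mu,\lambda)$ by a quantity that tends to zero with $\delta$.

Put $P=\frac1n\sum_{i,j}m_{ij}a_{ij}v_j$. By Cauchy--Schwarz, $P\le\bar A\lambda\sqrt{1+V}$. Since $H_i(s)\le\ell_is$,
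\[
\pi_{ij}(\vv)v_j^2\ge\frac{m_{ij}v_j^3}{\ell_i+a_{ij}}\ge m_{ij}v_j(2v_j-\ell_i-a_{ij}).
\]
Summing, and using \eqref{eq:test} and \eqref{eq:poinc}, gives $\gamma V\le P/\lambda^2+\xi^{1/2}$.

In the normalization \eqref{eq:norm} we have $\bar A\rms(\bm\psi)\le K_2d$. So Lemma~\ref{lem:trunc}(b) and Cauchy--Schwarz give
\[
\frac{\bar A}\lambda\le\frac{5K_2\sqrt{1+V}}{\log(1/\xi)},
\qquad\text{and hence}\qquad
\gamma V\le\frac{5K_2(1+V)}{\log(1/\xi)}+\xi^{1/2}.
\]
Thus $V$, $\bar A/\lambda$ and $P/\lambda^2$ tend to zero with $\delta$, uniformly in $n$ and $\mu$.

Lemma~\ref{lem:val} now handles the women's values. For the men, $0\le\frac1n\sum_i(\ell_is-H_i(s))\le Ps^2/2$. With Lemma~\ref{lem:val}, this shows that $\Phi_{\vv}(u/\lambda)\to1-e^{-u}$ for each $u$. By monotonicity the convergence is uniform.

For ranks, let $\kappa=d/\lambda$. We have $\lambda/\phi_i\le\delta$ and $b_j^*/\kappa\le\delta$. Since $\psi_j/d=\sum_im_{ij}/a_{ij}$, Jensen's inequality gives $d/\psi_j\le\sum_im_{ij}a_{ij}$. So the averages of $\kappa/\psi_j$ and of $a_i^*/\lambda$ are at most $\bar A/\lambda$.

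For any $T>1$, each average in Lemma~\ref{lem:rank} is therefore at most $T(\delta+\bar A/\lambda)$ plus twice the fraction of agents whose scaled value, $\lambda X_i$ or $\kappa Y_j$, lies outside $[1/T,T]$. Let $\delta\to0$ and then $T\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\Lambda=(\log n)/K$ and $\delta=n^{-1/8}$. Until the last subsection we assume that $\Lambda\ge\Lambda_0$, a large absolute constant. Until then, the constants $c,C$ do not depend on $\Lambda_0$. All markets are given in the form \eqref{eq:norm}.

An exponential survival function satisfies $S(2t)=S(t)^2$. So a distribution with survival function $S$ is at distance at least
\begin{equation}\label{eq:crit}
\tfrac13|S(2t)-S(t)^2|
\end{equation}
from every exponential distribution, for any $t$. For $S=1-\Psi_{\vv}$, the difference $S(2t)-S(t)^2$ is the variance of $e^{-dt/v_j}$ over a uniform $j$.

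\subsection{Block markets}

In a \emph{block market}, each side is divided into blocks of size at least $n/\log n$, and scores depend only on the blocks. We also require that all $b_{ji}\ge1/\log n$, and that each man $i$ has $b_{ji}=1$ for at least half of the women.

\begin{lemma}\label{lem:block}
In a block market, with probability at least $1-2/n$, there is a clearing vector $\vv$, constant on blocks and with mean $\lambda$, such that:
\begin{enumerate}
\item[(a)] the values in the woman-optimal stable matching are within $C\xi$ of $\Phi_{\vv}$ and $\Psi_{\vv}$;
\item[(b)] $\lambda\ge\Lambda/520$ and $\min_jv_j\le40\Lambda$;
\item[(c)] the women's rescaled ranks are within $C(\xi+1/\min_jv_j)$ of $\Psi_{\vv}$.
\end{enumerate}
The truncation \eqref{eq:v} leaves $\vv$ unchanged, so Proposition~\ref{prop:flat} applies to it.
\end{lemma}

\begin{proof}
Run woman-proposing deferred acceptance, which returns the woman-optimal stable matching \citep{GS}, in continuous time. One free woman $j$ at a time raises a threshold $y_j$ at unit speed, and proposes to $i$ when it reaches $Y_{ji}$. The final thresholds are the women's values.

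While $j$ is active, a man $i$ with no proposal receives one at rate $b_{ji}$. So the probability that he has none when $\sum_jb_{ji}y_j$ reaches $2\log n$ is at most $n^{-2}$. The algorithm stops when the last man receives his first proposal. With probability at least $1-1/n$, that man has $\sum_jb_{ji}Y_j\le2\log n$. Then $\|\vY\|_1\le2\log^2n$, so the matching favors the women. Also, at least $n/4$ women have $Y_j\le8(\log n)/n$.

Take $\vz$ from Proposition~\ref{prop:red}, and average it over blocks to get $\vv$. This leaves every $H_i$ unchanged, and $D_j(\vz)=D_j(\vv)z_j/v_j$. Thus $D_j(\vv)$ is the block average of $D_j(\vz)$. So $\vv$ is clearing, and $D_j(\vv)\ge1-\xi\log n\ge1/2$. It follows that $\sum_j|z_j/v_j-1|\le4\xi n$, and hence $\|\Psi_{\vz}-\Psi_{\vv}\|_\infty\le C\xi$. This proves (a).

Blocks have more than $\lceil\xi^{1/4}n\rceil$ members, so truncation has no effect. Lemma~\ref{lem:trunc}(b) gives the first bound in (b). The second follows from
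\[
\tfrac15\le\Psi_{\vv}\big(8(\log n)/n\big)\le8\Lambda/\min_jv_j.
\]
Part (c) follows from (a), Lemma~\ref{lem:rank} and \eqref{eq:f}.
\end{proof}

Errors of order $\xi=n^{-1/104}$ are negligible compared with $1/\Lambda$.

\subsection{Two tiers}

Call half of the women popular. Let $(a_{ij},b_{ji})=(1,1/K)$ if $j$ is popular, and $(1/K,1)$ otherwise. This is a block market with $\vM=\vJ$, so its gap is one.

By \eqref{eq:flat1}, $V\le1/4$. So both block values of $\vv$ lie in $[\lambda/2,3\lambda/2]$, and $\lambda\le80\Lambda$. All men have the same function $H$. At $s=1/\lambda$ we have $H(s)\le1$ and
\[
2H(s)-H(2s)=\frac1n\sum_j\frac{v_j}{a_{ij}}(1-e^{-a_{ij}s})^2\ge\frac\lambda4(1-e^{-s})^2\ge\frac1{16\lambda}.
\]
By \eqref{eq:crit} with $S=e^{-H}$, the men's values are at distance at least $c/\Lambda$ from every exponential distribution.

For ranks, let $t=480\Lambda/d$. Then $\Psi_{\vv}(t)\ge1-e^{-4}$, so at least $0.45n$ popular women have value at most $t$. The number of pairs with $j$ popular and $Y_{ji}\le t$ has mean at most $240\Lambda n$. By Chernoff's bound it is at most $500\Lambda n$, outside probability $1/n$. Hence at least $n/5$ popular women have rank at most $2000\Lambda$.

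These women have equal fitness, so the rescaled ranks have an atom of mass at least $c/\Lambda$. Exponential distributions have no atoms, so the matching is $(c/\Lambda)$-far.

\subsection{A chain of communities}

Let $L$ be a power of two with
\[
4\le L\le L^*:=\min\{K/2,\ \gamma^{-1/2},\ c_2\Lambda\},
\]
where $c_2$ is a small absolute constant. Divide the men into equal blocks $1,\dots,L$. Divide the women into blocks $0,\dots,L$, with the two end blocks of size $n/(2L)$ and the others of size $n/L$. In the bistochastic matrix $\vM_0$, a man of block $k$ spreads mass $1/2$ evenly over each of the women's blocks $k-1$ and $k$. Put $\vM=(1-1/n)\vM_0+\vJ/n$.

On blocks, $\vM_0\vM_0^\top$ is the walk on a path of $L$ vertices that moves to each neighbor with probability $1/4$. Its second eigenvalue is $\cos^2(\pi/2L)$. So the gap is at least $1-\cos(\pi/2L)\ge L^{-2}\ge\gamma$.

For a man of block $k$, let $a_{ij}=1$ on block $k$ and $a_{ij}=1/2$ on block $k-1$. For all other pairs let $b_{ji}=1$. The remaining scores are set by $a_{ij}b_{ji}=dm_{ij}$. On the two adjacent blocks $L/(4K)\le b_{ji}\le2L/K$, so this is a block market satisfying \eqref{eq:norm}.

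Write $v_k$ for the block values. By \eqref{eq:flat1}, $\sum_k(v_k-v_{k-1})^2\le CL(1+\xi^{1/2}\lambda^2)$. By Cauchy--Schwarz, the range of $\vv$ is at most $CL(1+\xi^{1/4}\lambda)$, which is at most $\lambda/2$ when $c_2$ is small. Thus all $v_k$ lie in $[\lambda/2,3\lambda/2]$, and $\lambda\le80\Lambda$.

Let $p_k^+$ and $p_k^-$ be the probabilities that a man of block $k$ accepts an offer of value at most one from block $k$ and from block $k-1$, respectively. All other events have total probability $O(e_0)$, where $e_0=e^{-\lambda/4}+\xi$. The women's blocks $0,\dots,k-1$ have total size $(k-\frac12)n/L$ and total demand $(k-1+p_k^-)n/L+O(e_0n)$. Since $\vv$ is clearing,
\[
p_k^\pm=\tfrac12+O(Le_0)=\tfrac12+O(\lambda^{-2}).
\]
On the other hand, for a man $i$ of block $k$,
\[
\frac{p_k^+}{p_k^-}=\big(1+O(1/n)\big)\frac{v_k}{v_{k-1}}\cdot
\frac{\int_0^1e^{-s-H_i(s)}\,\mathrm ds}{\int_0^1e^{-s/2-H_i(s)}\,\mathrm ds}.
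\]
The lower integral is at most $C/\lambda$. It exceeds the upper one by at least $c\int_0^1se^{-2\lambda s}\,\mathrm ds\ge c/\lambda^2$. Hence $v_k/v_{k-1}\ge1+c/\lambda$ for every $k$.

It follows that the variance of $e^{-\lambda/v_j}$ is at least $cL^2/\lambda^2$. By \eqref{eq:crit} and Lemma~\ref{lem:block}, the matching is $(cL^2/\Lambda^2-C/\Lambda)$-far.

\subsection{Two weakly linked communities}

Suppose that $K\ge C_2$ and $\gamma\le n^{-C_2/K}=e^{-C_2\Lambda}$, where $C_2$ is a large absolute constant. Split each side into two equal communities. Let $m_{ij}=(2-\gamma)/n$ within a community and $m_{ij}=\gamma/n$ across, so that the gap is $\gamma$. Set $a_{ij}=a_k$ within community $k$, where $a_1=1$ and $a_2=1/8$, and set $b_{ji}=1$ across. The remaining scores are set by $a_{ij}b_{ji}=dm_{ij}$. This is a block market.

Let $q_k$ be the probability that a man of community $k$ does not accept an offer from his own community. The demand for community $k$ is at most $\frac n2(1-q_k+q_{3-k})$, so clearing gives $|q_1-q_2|\le2\xi$.

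The probability $q_k$ is at least the probability of no offer from his own community. It is at most the probability of no such offer below $1/a_k$, plus that of an outside offer below $1/a_k$. So
\[
e^{-v_k/a_k}\le q_k\le e^{-v_k/(2a_k)}+4\gamma v_{3-k}.
\]
Consequently,
\begin{equation}\label{eq:two}
e^{-v_1}\le e^{-4v_2}+4\gamma v_1+2\xi,\qquad e^{-8v_2}\le e^{-v_1/2}+4\gamma v_2+2\xi.
\end{equation}
Since $\xi=e^{-K\Lambda/104}$, a large $C_2$ ensures that $320\gamma\Lambda+2\xi<\frac12e^{-80\Lambda}$.

Suppose that $v_1\le2v_2$. Then $v_1\le80\Lambda$ by Lemma~\ref{lem:block}(b). Also $v_2\ge2\lambda/3\ge1$, so $e^{-4v_2}\le\frac12e^{-v_1}$. This contradicts the first inequality in \eqref{eq:two}.

Hence $v_1>2v_2$, and so $v_1\ge\lambda$ and $v_2\le40\Lambda$. The second inequality in \eqref{eq:two} then gives $v_2\ge c\Lambda$. The variance of $e^{-v_2/v_j}$ is at least $\frac14(e^{-1/2}-e^{-1})^2$. By \eqref{eq:crit} and Lemma~\ref{lem:block}, the matching is $c$-far when $\Lambda_0$ is large.

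\subsection{Completing the proof}

Let $\Lambda\ge\Lambda_0$. The two communities prove (b). For (a), note that
\[
\min\{1,\varepsilon(n,K,\gamma)\}\le C\big(1/\Lambda+(L^*)^2/\Lambda^2\big).
\]
Let $C_3$ be a large absolute constant. If $(L^*)^2\le C_3\Lambda$, use the two tiers. Otherwise use the chain, with $L$ the largest power of two not exceeding $L^*$.

If $\Lambda<\Lambda_0$, use the two tiers with $(\log n)/\Lambda_0<K$ in place of $K$. This is a $(K,\gamma)$-market, and its woman-optimal stable matching is $(c/\Lambda_0)$-far. That proves both parts. \qed

\end{document}
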